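\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\cat{{\mathrm{Cat}}}
\def\sym{{\mathrm{Sym}}}
\def\sgn{{\mathrm{sgn}}}
\def\sg{{\mathfrak S}}
\def\cm{{\mathcal M}}
\def\cc{{\mathbb C}}
\def\pp{{\mathbb P}}
\def\mc{{\mathsf M}}
\def\e{{\mathsf e}}
\def\h{{\mathsf h}}
\def\s{{\mathsf s}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Minors of catalecticants]{Minors of catalecticant matrices and
chain spaces of hypergraph matching complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the ideals generated by the $k\times k$ minors of the
generic catalecticant matrices of forms of degree $d$ in $n$ variables.
Raicu conjectured that, when $d\ge 2k-2$, the first $k-1$ of these
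ideals form an increasing chain and all of the middle ones are equal.
This was known for binary forms and for $k\le 4$. We prove the
conjecture for all $k$ and $n$, over every field in which $k!\neq 0$,
using a surjection between spaces spanned by hypergraph matchings. We
also determine which of the inclusions are strict, and we extend the
result to Segre--Veronese varieties and to other projective varieties.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide when two catalecticant matrices have
the same ideal of minors. We do this by studying matchings in complete
uniform hypergraphs. The point of view resembles that of J. Shareshian and
M. L. Wachs \cite{SW}, who obtain homology groups of hypergraph matching
complexes, and from them homology groups of Quillen complexes, by
comparing neighboring modules of matchings with the help of Pieri's
rule. Here the modules to be compared are spanned by matchings whose
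edges have consecutive sizes, and the information is transferred to
determinants.

We begin with the matrices and the history of the problem. Let $K$ be a
field, let $S=K[x_1,\ldots,x_n]$, and let $S_d$ be the space of forms of
degree $d$. Let $R=\sym(S_d)$ be the polynomial ring with one variable
$z_\gamma$ for each monomial $x^\gamma$ of degree $d$. For $a+b=d$, the
{\it generic catalecticant matrix} is
\[
\cat(a,b)=(z_{\alpha+\beta})_{|\alpha|=a,\ |\beta|=b}.
\]
We write $I_k(a,b)$ for the ideal of $R$ generated by its $k\times k$
minors. Transposition gives $I_k(a,b)=I_k(b,a)$. These minors vanish on
sums of $k-1$ powers of linear forms, and they are the classical
equations for secant varieties of Veronese varieties. Since there is one
matrix for each way of writing $d=a+b$, one needs to know how the
resulting ideals are related.

For binary forms, L. Gruson and C. Peskine \cite{GP} showed that all of
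the matrices having at least $k$ rows and $k$ columns give the same
ideal. M. Pucci \cite{Pu} proved the same for $k=2$ and any $n$.
A. V. Geramita \cite{Ge} asked whether the ideals $I_3(a,d-a)$ with
$2\le a\le d-2$ coincide and contain $I_3(1,d-1)$. C. Raicu \cite{Ra1}
proved this in characteristic zero. Together with work of V. Kanev
\cite{Ka}, it gave the ideal of the secant line variety of a Veronese
variety. Raicu conjectured that for every $k$ and every $d\ge 2k-2$,
\[
I_k(1,d-1)\subseteq I_k(2,d-2)\subseteq\cdots\subseteq I_k(k-1,d-k+1),
\]
and that $I_k(a,d-a)$ is the same for all $a$ with $k-1\le a\le d-k+1$.
He treated the case $k=4$ in \cite{Ra2}.

Later work has been geometric. Over $\cc$, W. Buczy\'nska and
J. Buczy\'nski \cite{BB} showed that the middle ideals have the same
zero set, namely a cactus variety. For high degree, J. Buczy\'nski and
H. Keneshlou \cite{BK} identified the scheme that they define, away from
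the next smaller cactus variety. D. Agostini and J. Park \cite{AP}
showed that catalecticant minors generate the ideals of the secant
varieties of a smooth surface in a sufficiently ample embedding, which
applies here when $n=3$ and $d$ is large. As far as we know, the
conjecture has remained open for every $k\ge 5$.

We prove the conjecture in full, over any field in which $k!\neq 0$. It
is a consequence of the single inclusion
\[
I_k(a,b)\subseteq I_k(a+1,b-1)\qquad\text{whenever } b\ge k.
\]
The reason for this inclusion is as follows. The columns of a
$k\times k$ minor of $\cat(a,b)$ are indexed by $k$ products of $b$
linear forms. If we regard the linear forms as vertices, the columns
make up a perfect matching with $k$ edges of size $b$. Now take a
matching with $k$ edges of size $b-1$ on the same vertices, and add its
$k$ uncovered vertices to its edges, one to each edge, in all possible
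ways. In Section \ref{matsec} we show that the sums obtained in this
manner span the whole space of perfect matchings when $b\ge k$ (Theorem
\ref{onto}). In Section \ref{minsec} we show that in such a sum of
minors the added vertices can be moved from the columns to the rows.
This gives the inclusion, for any pairing of graded modules (Theorem
\ref{step}).

The conjecture is deduced in Section \ref{catsec} (Theorem \ref{main}).
There we also show that the ideals in the increasing chain are distinct
unless they are zero, and we obtain the analogous theorem for
Segre--Veronese varieties. We end with an example showing that the
hypothesis $b\ge k$ cannot be replaced by $a<b$, even when the
corresponding inclusion of zero sets holds. We make no claim that the
common middle ideal is radical.

Two ideas are borrowed. Treating the letters in a minor as
distinct, so that a symmetric group acts, is the method of \cite{Ra1}.
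Factoring a map between modules of set partitions into steps, each of
which moves one point between two blocks, is the device behind
T. McKay's propagation theorem for the Foulkes conjecture \cite{Mc}, as
explained by C. Ikenmeyer \cite{Ik}. Theorem \ref{onto} is an instance
of that device. What is new is its use, through Lemma \ref{exch}, to
compare ideals of minors.

\section{Preliminaries: Matchings, inclusion maps and pairings}
\label{defsec}

We write $[m]=\{1,\ldots,m\}$, and $\sg_m$ for the symmetric group on
$[m]$. For a finite set $X$, the vector space over $K$ with basis $X$ is
denoted by $KX$.

The {\it hypergraph matching complex} $\mc_b(m)$ has the $b$-subsets of
$[m]$ as its vertices, and the collections of pairwise disjoint
$b$-subsets as its faces. Its chain space $C_{k-1}(\mc_b(m))$ is
obtained from the space spanned by sequences $(E_1,\ldots,E_k)$ of
pairwise disjoint $b$-subsets by letting a reordering act through its
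sign. Over $\cc$, this $\sg_m$-module has Frobenius characteristic
\begin{equation}\label{char}
\e_k[\h_b]\,\h_{m-kb};
\end{equation}
see \cite[Section 5]{SW}. Here $\e$, $\h$ and $\s$ denote elementary,
complete homogeneous and Schur symmetric functions, and brackets denote
plethysm.

Let $Y$ be a set with $y$ elements, and let $L_b$ be the vector space
with basis the $b$-subsets of $Y$. Define $U:L_{b-1}\to L_b$ and
$D:L_b\to L_{b-1}$ by
\[
U(E)=\sum_{v\in Y\setminus E}E\cup\{v\},\qquad
D(E)=\sum_{v\in E}E\setminus\{v\}.
\]
Over $\cc$, Pieri's rule shows that $L_b$ has Frobenius characteristic
\[
\h_b\h_{y-b}=\sum_{j=0}^{\min\{b,\,y-b\}}\s_{(y-j,j)}.
\]
So every constituent of $L_b$ occurs in $L_{b-1}$ exactly when
$y\le 2b-1$. It is a classical fact \cite{Go,Kn} that $U$ is then
surjective. We include the usual argument, in order to keep track of the
characteristic.

\begin{lemma}\label{updown}
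If $b\le y\le 2b-1$ and $b!\neq 0$ in $K$, then $U:L_{b-1}\to L_b$ is
surjective.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. For $1\le b\le y$ we
have
\begin{equation}\label{comm}
UD-DU=(2b-y)\,\mathrm{id}\qquad\text{on } L_b.
\end{equation}
Indeed, the matrices of $UD$ and $DU$ have diagonal entries $b$ and
$y-b$, respectively. Off the diagonal, each has entry $1$ when the two
subsets have $b-1$ elements in common, and $0$ otherwise.

We claim that, for $1\le b\le y$, each eigenvalue of $UD$ on $L_b$ has
the form
\begin{equation}\label{eig}
(c-b+1)(c+b-y)
\end{equation}
for some integer $c$ with $b\le c\le y$. We use downward induction on
$b$. Let $UDw=\theta w$, with $0\neq w\in L_b$. By (\ref{comm}),
\[
DUw=(\theta-2b+y)w.
\]
If $Uw=0$, as happens when $b=y$, then $\theta=2b-y$, which is
(\ref{eig}) with $c=b$. Otherwise $Uw$ is an eigenvector of $UD$ on
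$L_{b+1}$ with eigenvalue $\theta-2b+y$. By induction there is some $c$
with $b+1\le c\le y$ such that
\[
\theta=(c-b)(c+b+1-y)+2b-y=(c-b+1)(c+b-y).
\]
This proves the claim.

If $y\le 2b-1$, both factors in (\ref{eig}) lie between $1$ and $b$.
Hence $UD$ is invertible on $L_b$, and $U$ is surjective.
\end{proof}

We next describe the setting in which we take minors. Let $P$ and $Q$ be
${\mathbb Z}$-graded $S$-modules, let $R$ be any commutative
$K$-algebra, and fix an integer $d$. A {\it balanced pairing} is a
family of $K$-bilinear maps
\[
\langle\ ,\ \rangle:P_a\times Q_b\to R\qquad(a+b=d)
\]
such that
\begin{equation}\label{bal}
\langle \ell f,g\rangle=\langle f,\ell g\rangle
\qquad\text{for all }\ell\in S_1,\ f\in P_a,\ g\in Q_{d-a-1}.
\end{equation}
For $f_1,\ldots,f_k\in P_a$ and $g_1,\ldots,g_k\in Q_b$, set
\[
[f_1,\ldots,f_k\,|\,g_1,\ldots,g_k]
=\det\big(\langle f_i,g_j\rangle\big)_{i,j\in[k]},
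\]
and let $W_k(P_a,Q_b)$ be the $K$-span of these elements of $R$. The
determinant is multilinear and alternating in the $f_i$ and in the
$g_j$. So $W_k(P_a,Q_b)$ is spanned by the $k\times k$ minors of the
matrix of the pairing with respect to any bases.

The basic example has $P=Q=S$ and $R=\sym(S_d)$, with
$\langle f,g\rangle$ equal to the product $fg\in S_d$, regarded as a
linear form in $R$. In the monomial bases the matrix of this pairing is
$\cat(a,b)$. Thus $W_k(S_a,S_b)$ generates $I_k(a,b)$.

\section{Relating matchings with edges of size $b-1$ to those with edges
of size $b$}\label{matsec}

Fix positive integers $k$ and $b$. For $0\le i\le k$, let $\cm_i$ be the
set of sequences $(E_1,\ldots,E_k)$ of pairwise disjoint subsets of
$[kb]$ such that
\[
|E_1|=\cdots=|E_i|=b,\qquad |E_{i+1}|=\cdots=|E_k|=b-1.
\]
A member of $\cm_i$ leaves $k-i$ vertices uncovered. In particular,
$\cm_k$ consists of the ordered perfect matchings of the complete
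$b$-uniform hypergraph on $[kb]$. If $(E_1,\ldots,E_k)\in\cm_0$ has
uncovered vertices $u_1,\ldots,u_k$, set
\begin{equation}\label{alpha}
\alpha(E_1,\ldots,E_k)=\sum_{\sigma\in\sg_k}
\big(E_1\cup\{u_{\sigma(1)}\},\ldots,E_k\cup\{u_{\sigma(k)}\}\big).
\end{equation}
This defines a linear map $\alpha:K\cm_0\to K\cm_k$.

\begin{theorem}\label{onto}
If $b\ge k$ and $b!\neq 0$ in $K$, then $\alpha$ is surjective.
\end{theorem}

\begin{proof}
For $i\in[k]$, let $\alpha_i:K\cm_{i-1}\to K\cm_i$ send a sequence to
the sum of all sequences obtained from it by adding one uncovered vertex
to $E_i$. Then $\alpha=\alpha_k\cdots\alpha_1$, so it suffices to show
that each $\alpha_i$ is surjective.

The map $\alpha_i$ does not change the sets $E_j$ with $j\neq i$. It is
therefore a direct sum of maps, one for each choice of these sets. Fix
such a choice, and let $Y$ be the complement of their union in $[kb]$.
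The corresponding summand of $\alpha_i$ is the map $U:L_{b-1}\to L_b$
for the set $Y$. We have
\[
|Y|=kb-(i-1)b-(k-i)(b-1)=b+k-i.
\]
Since $1\le i\le k\le b$, we get $b\le|Y|\le 2b-1$, and Lemma
\ref{updown} applies.
\end{proof}

The map $\alpha$ commutes with the action of $\sg_{kb}$ and with
reordering of the edges. So it passes to oriented matchings, and
(\ref{char}) gives the following consequence.

\begin{corollary}\label{chain}
Let $K=\cc$ and $b\ge k\ge 2$. Then $\alpha$ induces a surjection of
$\sg_{kb}$-modules
\[
C_{k-1}(\mc_{b-1}(kb))\to C_{k-1}(\mc_b(kb)).
\]
In particular, $\e_k[\h_{b-1}]\h_k-\e_k[\h_b]$ is Schur positive.
\end{corollary}

\begin{remark}
A count of rows, like those in \cite[Section 5]{SW}, shows that the
bound $b\ge k$ cannot be lowered. Let $k\ge 3$ and $b=k-1$. The space
$\bigwedge^k\sym^{k-1}\cc^2$ is nonzero, so $\e_k[\h_{k-1}]$ has a
constituent with at most two rows. On the other hand,
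$\bigwedge^k\sym^{k-2}\cc^2=0$, so every constituent of $\e_k[\h_{k-2}]$
has at least three rows. By Pieri's rule, the same is true of
$\e_k[\h_{k-2}]\h_k$.
\end{remark}

\section{Relating the minors of one catalecticant matrix to those of the
next}\label{minsec}

Throughout this section we fix a balanced pairing of $P$ and $Q$, and
integers $a,b$ with $a+b=d$. We first show that linear forms which are
distributed over the columns of a minor in all possible ways can be
distributed over its rows instead.

\begin{lemma}\label{exch}
Let $f_1,\ldots,f_k\in P_a$, let $g_1,\ldots,g_k\in Q_{b-1}$, and let
$\ell_1,\ldots,\ell_k\in S_1$. Then
\begin{multline*}
\sum_{\sigma\in\sg_k}
[f_1,\ldots,f_k\,|\,\ell_{\sigma(1)}g_1,\ldots,\ell_{\sigma(k)}g_k]\\
=\sum_{\tau\in\sg_k}
[\ell_{\tau(1)}f_1,\ldots,\ell_{\tau(k)}f_k\,|\,g_1,\ldots,g_k].
\end{multline*}
\end{lemma}

\begin{proof}
By (\ref{bal}), the left side is
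\[
\sum_{\pi\in\sg_k}\sgn(\pi)\sum_{\sigma\in\sg_k}\prod_{j=1}^k
\langle\ell_{\sigma(j)}f_{\pi(j)},g_j\rangle.
\]
For each fixed $\pi$, substitute $\sigma=\tau\pi$. The sum becomes
\[
\sum_{\tau\in\sg_k}\sum_{\pi\in\sg_k}\sgn(\pi)\prod_{j=1}^k
\langle\ell_{\tau(\pi(j))}f_{\pi(j)},g_j\rangle,
\]
which is the right side.
\end{proof}

\begin{theorem}\label{step}
Assume that $k!\neq 0$ in $K$ and that $Q_b=S_kQ_{b-k}$. Then
\[
W_k(P_a,Q_b)\subseteq W_k(P_{a+1},Q_{b-1}).
\]
\end{theorem}

\begin{proof}
We use the notation of Section \ref{matsec} with edges of sizes $k-1$
and $k$, so that the vertex set is $[k^2]$.

The space $Q_b$ is spanned by products of $k$ linear forms with an
element of $Q_{b-k}$. Given linear forms $\ell_1,\ldots,\ell_{k^2}$ and
a set $E\subseteq[k^2]$, write $\ell_E=\prod_{v\in E}\ell_v$. By
multilinearity, $W_k(P_a,Q_b)$ is spanned by elements of the form
\begin{equation}\label{gen}
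[f_1,\ldots,f_k\,|\,\ell_{E_1}q_1,\ldots,\ell_{E_k}q_k],
\end{equation}
where $f_i\in P_a$, $q_j\in Q_{b-k}$, $\ell_v\in S_1$ and
$(E_1,\ldots,E_k)\in\cm_k$. (The linear forms need not be distinct.)

Fix the $f_i$, the $q_j$ and the $\ell_v$. Let $\Phi:K\cm_k\to R$ be the
linear map that sends $(E_1,\ldots,E_k)$ to (\ref{gen}). We must show
that the image of $\Phi$ lies in $W_k(P_{a+1},Q_{b-1})$. By Theorem
\ref{onto}, this image equals the image of $\Phi\alpha$.

So let $(F_1,\ldots,F_k)\in\cm_0$ have uncovered vertices
$u_1,\ldots,u_k$, and put $g_j=\ell_{F_j}q_j\in Q_{b-1}$. By
(\ref{alpha}) and Lemma \ref{exch},
\begin{eqnarray*}
\Phi\alpha(F_1,\ldots,F_k)
&=&\sum_{\sigma\in\sg_k}[f_1,\ldots,f_k\,|\,
\ell_{u_{\sigma(1)}}g_1,\ldots,\ell_{u_{\sigma(k)}}g_k]\\
&=&\sum_{\tau\in\sg_k}[\ell_{u_{\tau(1)}}f_1,\ldots,
\ell_{u_{\tau(k)}}f_k\,|\,g_1,\ldots,g_k].
\end{eqnarray*}
Every term in the last sum belongs to $W_k(P_{a+1},Q_{b-1})$.
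\end{proof}

For example, when $k=2$ the surjectivity of $\alpha$ amounts to the
identity
\[
2\,(\{1,2\},\{3,4\})
=\alpha(\{1\},\{3\})+\alpha(\{1\},\{4\})-\alpha(\{1\},\{2\}).
\]
The proof above then writes twice a $2\times 2$ minor of one matrix as a
signed sum of six minors of the next.

Taking $P=Q=S$, we obtain the inclusion stated in the introduction.

\begin{corollary}\label{catstep}
If $k!\neq 0$ in $K$, $a\ge 0$ and $b\ge k$, then
\[
I_k(a,b)\subseteq I_k(a+1,b-1).
\]
\end{corollary}

The same theorem applies on any projective variety. For line bundles $A$
and $B$ on $X$, let $I_k(A,B)$ be the ideal of $\sym H^0(X,A\otimes B)$
generated by the $k\times k$ minors of the multiplication pairing
$H^0(X,A)\times H^0(X,B)\to H^0(X,A\otimes B)$.

\begin{corollary}\label{variety}
Let $X$ be a complex projective variety and let $H$ be an ample and
globally generated line bundle on $X$. Let $A$ and $B$ be line bundles
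such that $H^i(X,B\otimes H^{-k-i})=0$ for all $i>0$. Then
\[
I_k(A,B)\subseteq I_k(A\otimes H,B\otimes H^{-1}).
\]
\end{corollary}

\begin{proof}
Take $S=\sym H^0(X,H)$ and $d=0$, and pair the modules
\[
P=\bigoplus_j H^0(X,A\otimes H^j),\qquad
Q=\bigoplus_j H^0(X,B\otimes H^j)
\]
by multiplication. The hypothesis says that $B\otimes H^{-k}$ is
$0$-regular with respect to $H$. By Mumford's theorem
\cite[Theorem 1.8.5]{La}, it follows that $Q_{j+1}=S_1Q_j$ for all
$j\ge -k$. Hence $Q_0=S_kQ_{-k}$, and Theorem \ref{step} applies with
$a=b=0$.
\end{proof}

\section{The ideals of minors of some catalecticant matrices}
\label{catsec}

Here is the conjecture, which was made in characteristic zero.

\begin{conjecture}[Raicu \cite{Ra1}]\label{conj}
Let $k,n\ge 2$ and $d\ge 2k-2$. Then
\begin{enumerate}
\item $I_k(a,d-a)=I_k(k-1,d-k+1)$ for $k-1\le a\le d-k+1$, and
\item $I_k(1,d-1)\subseteq I_k(2,d-2)\subseteq\cdots\subseteq
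I_k(k-1,d-k+1)$.
\end{enumerate}
\end{conjecture}

\begin{theorem}\label{main}
Conjecture \ref{conj} holds over every field of characteristic zero or
of characteristic greater than $k$.
\end{theorem}

\begin{proof}
If $0\le a\le d-k$ then $d-a\ge k$. So Corollary \ref{catstep} gives
\[
I_k(0,d)\subseteq I_k(1,d-1)\subseteq\cdots\subseteq I_k(d-k+1,k-1).
\]
Since $k-1\le d-k+1$, the ideal $I_k(k-1,d-k+1)$ is a member of this
chain, and (2) follows. By transposition, this member equals the last
one. All of the members between them are therefore equal, which is (1).
\end{proof}

Thus, for $d\ge 2k-2$, the $k\times k$ minors of every catalecticant
matrix are linear combinations of the $k\times k$ minors of the one
matrix $\cat(k-1,d-k+1)$. The number of rows of this matrix does not
depend on $d$. The next result shows that there are no further
coincidences among the nonzero ideals.

\begin{proposition}\label{strict}
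Let $k,n\ge 2$, let $d\ge 2k-2$, and let $0\le a\le k-2$. If
$\dim S_{a+1}<k$, then $I_k(a,d-a)$ and $I_k(a+1,d-a-1)$ are both zero.
Otherwise, $I_k(a+1,d-a-1)$ is not contained in the radical of
$I_k(a,d-a)$.
\end{proposition}

\begin{proof}
In the first case both matrices have fewer than $k$ rows. Suppose that
$\dim S_{a+1}\ge k$. We may assume that $K$ is algebraically closed.

Choose $a+2$ distinct points on a line in $\pp^{n-1}$. They impose
independent conditions on $S_{a+1}$, but not on $S_a$. Since evaluations
at points span the dual of $S_{a+1}$, and $a+2\le k\le\dim S_{a+1}$, we
can extend them to a list of $k$ points that impose independent
conditions on $S_{a+1}$. Let $p_1,\ldots,p_k\in K^n$ represent these
points, and let $T_c$ be the matrix $(p_i^\gamma)$, with rows indexed by
$i\in[k]$ and columns indexed by the monomials $x^\gamma$ of degree $c$.
Then $T_{a+1}$ has rank $k$, while $T_a$ has rank less than $k$. Also,
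$T_c$ has rank $k$ for all $c\ge k-1$, since the $k$ points are
distinct.

The substitution $z_\gamma\mapsto\sum_i p_i^\gamma$ sends $\cat(c,d-c)$
to $T_c^{\mathsf T}T_{d-c}$. For $c=a$ this matrix has rank less than
$k$. For $c=a+1$ we have $d-c\ge k-1$, so it has rank $k$.
\end{proof}

We turn to Segre--Veronese varieties. Let $V_1,\ldots,V_m$ be finite
dimensional vector spaces. For ${\bf a}=(a_1,\ldots,a_m)$, put
\[
S_{\bf a}=\sym^{a_1}V_1\otimes\cdots\otimes\sym^{a_m}V_m.
\]
Fix ${\bf d}=(d_1,\ldots,d_m)$. For $0\le a_j\le d_j$, let
$I_k({\bf a})$ be the ideal of $\sym(S_{\bf d})$ generated by the
$k\times k$ minors of the multiplication pairing
$S_{\bf a}\times S_{{\bf d}-{\bf a}}\to S_{\bf d}$.

\begin{corollary}
Assume that $k!\neq 0$ in $K$ and that $d_j\ge 2k-2$ for all $j$. Then
$I_k({\bf a})\subseteq I_k(k-1,\ldots,k-1)$ for every ${\bf a}$.
Equality holds if $k-1\le a_j\le d_j-k+1$ for all $j$.
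\end{corollary}

\begin{proof}
Let ${\bf e}_j$ be the $j^{th}$ unit vector. We apply Theorem \ref{step}
over the ring $\sym V_j$, keeping the degrees in the other factors
fixed. This gives $I_k({\bf a})\subseteq I_k({\bf a}+{\bf e}_j)$ when
$a_j\le d_j-k$. Exchanging the two sides of the pairing gives
$I_k({\bf a})\subseteq I_k({\bf a}-{\bf e}_j)$ when $a_j\ge k$. Since
$k-2\le d_j-k$, each coordinate can be moved to $k-1$, one step at a
time, without decreasing the ideal. Each step between two values in the
interval $[k-1,d_j-k+1]$ can be reversed.
\end{proof}

Theorem \ref{main} also reduces the question of whether catalecticant
minors generate the ideal of a secant variety to a fixed number of
variables. Let $K=\cc$, and let $J_r\subseteq R$ be the ideal of the
polynomials that vanish on all sums of $r$ evaluations at points. This
is the ideal of the $r^{th}$ secant variety of the Veronese variety, and
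it contains $I_{r+1}(a,d-a)$ for every $a$. We use the theorem of
O. Porras \cite{Po} that $I_{r+1}(1,d-1)$ is the ideal of all
polynomials vanishing on the forms that involve at most $r$ variables
after a linear change of coordinates.

\begin{corollary}
Let $K=\cc$ and $d\ge 2r\ge 2$. If $I_{r+1}(r,d-r)=J_r$ when $n=r$, then
$I_{r+1}(a,d-a)=J_r$ for all $n$ and all $a$ with $r\le a\le d-r$.
\end{corollary}

\begin{proof}
As $V=S_1$ varies, the ideals $I=I_{r+1}(r,d-r)$ and $J_r$ are
subfunctors of $V\mapsto\sym(\sym^dV)$. So $J_r/I$ is a direct sum of
Schur functors. A Schur functor whose shape has more than $r$ rows is
zero on $\cc^r$. Hence every copy of it in $R$ vanishes on the forms in
at most $r$ variables, and so lies in $I_{r+1}(1,d-1)$. By Theorem
\ref{main}, it lies in $I$. Therefore every shape in $J_r/I$ has at most
$r$ rows, and $J_r/I$ is zero as soon as it is zero on $\cc^r$. The
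statement for the other values of $a$ follows from Theorem \ref{main}.
\end{proof}

Theorem \ref{main} and Proposition \ref{strict} give the table below.
For $d\ge 2k-2$, it lists the values of $a$ for which the ideals
$I_k(a,d-a)$ run through all of the nonzero ideals of $k\times k$
catalecticant minors, each occurring once and in increasing order.

\[
\begin{array}{|c||c|c|c|c|}
\hline k & n=2 & n=3 & n=4 & n\ge k\\ \hline\hline
2 & 1 & 1 & 1 & 1\\ \hline
3 & 2 & 1,2 & 1,2 & 1,2\\ \hline
4 & 3 & 2,3 & 1,2,3 & 1,2,3\\ \hline
5 & 4 & 2,3,4 & 2,3,4 & 1,\ldots,4\\ \hline
6 & 5 & 2,\ldots,5 & 2,\ldots,5 & 1,\ldots,5\\ \hline
7 & 6 & 3,\ldots,6 & 2,\ldots,6 & 1,\ldots,6\\ \hline
\end{array}
\]

It is natural to ask whether $I_k(a,b)\subseteq I_k(a+1,b-1)$ for all
$a<b$, with no condition on $k$. This fails for zero sets when $d=4$ and
$k=13$, because of Stanley's Gorenstein algebra with Hilbert function
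$(1,13,12,13,1)$; see \cite{St}. For ideals it fails sooner.

\begin{proposition}\label{fail}
Let $K=\cc$, let $d\ge 4$ be even, and let $n\ge k>\binom d2$. Then
$I_k(1,d-1)\not\subseteq I_k(2,d-2)$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the exterior algebra on generators $\theta_{t,v}$, for
$t\in[d]$ and $v\in[n]$. Its even part $\Lambda^+$ is commutative. For
$T=\{t_1<\cdots<t_c\}\subseteq[d]$, define a linear map
$\phi_T:S_c\to\Lambda$ by
\[
\phi_T(x_{v_1}\cdots x_{v_c})=\sum_{\pi\in\sg_c}
\theta_{t_1,v_{\pi(1)}}\cdots\theta_{t_c,v_{\pi(c)}}.
\]
The map $\phi_{[d]}$ extends to an algebra homomorphism
$\phi:R\to\Lambda^+$. For $f\in S_2$ and $g\in S_{d-2}$ we have
\[
\phi_{[d]}(fg)=\sum_{|T|=2}\pm\,\phi_T(f)\,\phi_{[d]\setminus T}(g),
\]
where the signs depend only on $T$ and all factors lie in $\Lambda^+$.
So the image of $\cat(2,d-2)$ is a product of two matrices over
$\Lambda^+$, with inner dimension $\binom d2<k$. By the Cauchy--Binet
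formula, $\phi$ vanishes on $I_k(2,d-2)$.

Now let $\Delta=[x_1,\ldots,x_k\,|\,x_1^{d-1},\ldots,x_k^{d-1}]$, which
lies in $I_k(1,d-1)$. Put $\omega_j=\theta_{1,j}\cdots\theta_{d,j}$, and
let $\omega_j(t,i)$ be obtained from $\omega_j$ by replacing
$\theta_{t,j}$ with $\theta_{t,i}$. Then
\[
\phi_{[d]}(x_ix_j^{d-1})=(d-1)!\sum_{t=1}^d\omega_j(t,i),
\]
and so
\[
\phi(\Delta)=((d-1)!)^k\sum_{\pi\in\sg_k}\sgn(\pi)
\sum_{t:[k]\to[d]}\ \prod_{j=1}^k\omega_j(t(j),\pi(j)).
\]
The product contains a repeated generator unless $t(\pi(j))=t(j)$ for
all $j$. When this condition holds, the product is obtained from
$\omega_1\cdots\omega_k$ by permuting the $k$ generators
$\theta_{t(j),j}$ according to $\pi$. It then equals
$\sgn(\pi)\,\omega_1\cdots\omega_k$. Thus $\phi(\Delta)$ is a positive
multiple of $\omega_1\cdots\omega_k$, and is not zero.
\end{proof}

In particular, $I_7(1,3)\not\subseteq I_7(2,2)$ for $n\ge 7$, although
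the zero set of $I_7(2,2)$ is contained in that of $I_7(1,3)$. To see
the latter, take a nonzero quartic at which $\cat(1,3)$ has rank $h_1$
and $\cat(2,2)$ has rank $h_2\le 6$. Its apolar algebra is Gorenstein
with Hilbert function $(1,h_1,h_2,h_1,1)$, and Macaulay's growth bound
gives $h_1\le 10$. J. Migliore and F. Zanello \cite{MZ} showed that such
a Hilbert function is unimodal whenever $h_1\le 12$. So
$h_1\le h_2\le 6$. It follows that $I_7(2,2)$ is not a radical ideal
when $n\ge 7$, and that inclusions between ideals of catalecticant
minors cannot be read off from their zero sets.

\end{document}
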